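\documentclass[11pt,leqno,a4paper]{amsart}

\usepackage{amssymb, amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\wtU}{{\widetilde{U}}}
\newcommand{\tx}{\tilde{x}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mesh}{mesh}
\DeclareMathOperator{\Round}{Round}
\DeclareMathOperator{\confdim}{confdim}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Thurston obstructions and diameters of curves]{Thurston obstructions, conformal dimension, and diameters of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ha\"{\i}ssinsky and Pilgrim proved that the Ahlfors regular conformal dimension of a topologically coarse expanding conformal map of the sphere is at least the critical exponent of each of its multicurves. We give a short proof of this theorem in its full generality. No modulus of curve families is used: we cut a curve into arcs, lift the arcs, and apply H\"older's inequality to their diameters.

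\medskip

Ha\"{\i}ssinsky et Pilgrim ont minor\'e la dimension conforme Ahlfors-r\'eguli\`ere d'une application topologiquement cxc de la sph\`ere par l'exposant critique de chacune de ses multicourbes. Nous en donnons une preuve courte et sans modules de courbes, fond\'ee sur l'in\'egalit\'e de H\"older appliqu\'ee aux diam\`etres des relev\'es d'arcs.
\end{abstract}

\maketitle

\section{Introduction}

Lower bounds on conformal dimension express a competition between length and volume: a space containing many disjoint curves of definite size needs room for all of them. For an expanding branched covering of the sphere, such curves arise as iterated preimages of a multicurve. Ha\"{\i}ssinsky and Pilgrim \cite{HP08} turned this into a precise inequality by means of combinatorial moduli. Our purpose is to obtain the same inequality by comparing length and volume directly.

We start with the definitions, which come from \cite{HP08,HP09}.

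\head{Topologically cxc maps.}
Let $f:S^2\to S^2$ be an orientation-preserving branched covering, and let $\UUU_0$ be a finite covering of $S^2$ by connected open sets. Write $\UUU_n$ for the collection of all components of the sets $f^{-n}(U)$, $U\in\UUU_0$. Each component of $f^{-n}(U)$ is open, and $f^n$ maps it onto $U$.

\begin{defn}\label{defn:cxc}
The map $f$ is {\em topologically coarse expanding conformal (cxc)} if the following hold for some choice of $\UUU_0$.
\begin{itemize}
\item[] {\bf [Expansion]} For one, hence every, metric inducing the topology of $S^2$, the number $\mesh\UUU_n=\max_{U\in\UUU_n}\diam U$ tends to zero.
\item[] {\bf [Irreducibility]} Every non-empty open set is mapped onto $S^2$ by some iterate of $f$.
\item[] {\bf [Degree]} There is $D<\infty$ such that $f^k:\wtU\to U$ has degree at most $D$ whenever $U\in\UUU_n$ and $\wtU$ is a component of $f^{-k}(U)$.
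\end{itemize}
\end{defn}

\head{Metric cxc maps.}
Let $d_0$ be a metric inducing the topology of $S^2$. For a proper open subset $U$ and $x\in U$, put $L=\sup_{y\in U}d_0(x,y)$, and let $l$ be the supremum of those $r\le L$ for which the open ball $B(x,r)$ lies in $U$. The {\em roundness} of $U$ about $x$ is $\Round(U,x)=L/l$. In particular,
\begin{equation}\label{eqn:round}
d_0(x,y)\le \Round(U,x)\, d_0(x,z)\qquad\text{for all } y\in U,\ z\notin U.
\end{equation}
The map $f$ is {\em metric cxc} for $d_0$ if $\UUU_0$ can be chosen in Definition \ref{defn:cxc} so that the iterates of $f$ distort the roundness and the relative diameters of the elements of $\bigcup_n\UUU_n$ by uniformly controlled amounts, both forward and backward \cite[Definition 1.2]{HP08}. We need only one of these four requirements.
\begin{itemize}
\item[] {\bf [Backward roundness]} There is an increasing function $\rho:[1,\infty)\to[1,\infty)$ such that
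\[ \Round(\wtU,\tx)\le\rho\big(\Round(U,f^k(\tx))\big) \]
whenever $U\in\UUU_n$, $\wtU$ is a component of $f^{-k}(U)$, and $\tx\in\wtU$.
\end{itemize}

\head{Conformal gauges.}
A metric $d$ on $S^2$ is {\em quasisymmetric} to $d_0$ if, for some homeomorphism $\eta$ of $[0,\infty)$,
\[ d_0(x,y)\le t\,d_0(x,z)\quad\Longrightarrow\quad d(x,y)\le\eta(t)\,d(x,z). \]
It is {\em Ahlfors $p$-regular} if some Radon measure $\mu$ gives each ball of radius $r\le\diam S^2$ a mass comparable to $r^p$. Its Hausdorff dimension is then $p$, and $p\ge1$ since $S^2$ is connected.

By \cite{HP09}, every topologically cxc map $f$ is metric cxc for some Ahlfors regular metric $d_0$, and $d_0$ is unique up to quasisymmetry; see also \cite[Theorem 1.3]{HP08}. This is the fact that defines the objects in the theorem. The {\em gauge} $\GGG(f)$ consists of the Ahlfors regular metrics quasisymmetric to $d_0$, and the {\em Ahlfors regular conformal dimension} $\confdim_{AR}(f)$ is the infimum of their Hausdorff dimensions. From now on we fix $d_0$, together with a covering $\UUU_0$ for which $f$ is metric cxc.

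\head{Thurston obstructions.}
The {\em postcritical set} $P_f$ is the closure of the union of the forward orbits of the critical values. It may be infinite. By a {\em curve} we mean an unoriented Jordan curve in $S^2-P_f$, and $\sim$ denotes free homotopy in $S^2-P_f$. A {\em multicurve} is a finite set $\Gamma=\{\gamma_1,\ldots,\gamma_m\}$ of disjoint, pairwise non-homotopic curves, each having at least two points of $P_f$ on either side. It need not be invariant. For $q\ge1$, let $f_{\Gamma,q}$ be the $m\times m$ matrix with entries
\[ (f_{\Gamma,q})_{ij}=\sum_{\alpha\sim\gamma_i}\deg(f:\alpha\to\gamma_j)^{1-q}, \]
where $\alpha$ runs over the components of $f^{-1}(\gamma_j)$ homotopic to $\gamma_i$. Let $\lambda(f_{\Gamma,q})$ be its spectral radius. The {\em obstructions} of Thurston's theory \cite{DH} are the multicurves with $\lambda(f_{\Gamma,2})\ge1$.

A non-empty multicurve is {\em irreducible} if, for each pair $i,j$, some positive power of $f_{\Gamma,1}$ has a positive $(i,j)$ entry. If $\Gamma$ contains an irreducible multicurve, $Q(\Gamma)$ denotes the solution $q\ge1$ of $\lambda(f_{\Gamma,q})=1$. (Its existence and uniqueness are reproved in Appendix \ref{secn:appendix}.) For all other multicurves, $Q(\Gamma)=0$. Finally, $Q(f)$ is the supremum of $Q(\Gamma)$ over all multicurves.

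\begin{thm}[Ha\"{\i}ssinsky--Pilgrim {\cite[Theorem 1.5]{HP08}}]\label{thm:main}
Every topologically cxc map $f:S^2\to S^2$ satisfies
\[ \confdim_{AR}(f)\ge Q(f). \]
\end{thm}

We deduce this from an estimate on the powers of $f_{\Gamma,q}$.

\begin{thm}\label{thm:decay}
Let $f:S^2\to S^2$ be topologically cxc, let $d\in\GGG(f)$ be Ahlfors $p$-regular, and let $\Gamma$ be a multicurve. For each $q\ge p$ there is a constant $C$ such that
\[ \|f_{\Gamma,q}^{\,n}\|\le C\,(\mesh\UUU_n)^{q-p}\qquad\text{for all } n\ge0, \]
where the mesh is measured with $d$. In particular, $\lambda(f_{\Gamma,q})<1$ for every $q>p$.
\end{thm}

The idea is that a preimage of degree $k$ of a fixed curve is covered by about $k$ elements of $\UUU_n$. If this preimage has definite diameter, H\"older's inequality forces those elements to have total volume at least a constant times $k^{1-p}$. This is exactly the weight appearing in $f_{\Gamma,p}$, and the sphere has finite volume.

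\head{Earlier work.}
For finite subdivision rules, a modulus argument for Theorem \ref{thm:main} was sketched by Bonk \cite{Bonk}, where equality is conjectured for obstructed maps. We do not address the reverse inequality. The proof in \cite{HP08} computes combinatorial moduli of annuli under coverings using a Beurling-type criterion, and constructs uniform quasipackings by Jordan domains. It then applies the comparison between combinatorial and analytic moduli from \cite{Ha} to a snowflaked metric. It also uses Perron--Frobenius eigenvectors and the absence of Levy cycles. None of these steps is needed here.

Two later approaches give bounds of the same kind for postcritically finite maps. Park \cite{Park} treats maps of hyperbolic type using asymptotic graph energies, whose link with conformal dimension is a theorem of Pilgrim and D.~Thurston \cite{PT}. Matte Bon, Nekrashevych and Zheng \cite[\S4]{MNZ} work with a contracting self-similar group. They show that its critical exponent of $\ell^p$-contraction is at most the conformal dimension of its limit space, and they relate $\ell^p$-contraction to the spectral radius of a Thurston $p$-map; see also \cite[\S5]{Nek}. Theirs is the closest argument to ours that we know. Proposition \ref{prop:curves} below can be viewed as a geometric counterpart of their $\ell^p$ estimate, with diameters in place of word lengths. Working on the sphere itself removes the group and its limit space from the argument, and allows $P_f$ to be infinite.

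The use of diameters as weights, combined with H\"older's inequality, is the classical length--volume method, which has been applied to conformal dimension since Pansu \cite{Pansu}. Our contribution is the observation that it can be applied directly to the preimages of a single curve, and that this suffices for Theorem \ref{thm:main}.

\head{Outline of paper.}
In \S\ref{secn:diam} we bound a weighted sum of diameters of the preimages of a curve. In \S\ref{secn:multi} we compare this sum with the powers of $f_{\Gamma,q}$ and prove both theorems. Appendix \ref{secn:appendix} checks that $Q(\Gamma)$ is well defined.

\head{Notation.}
In \S\S\ref{secn:diam}--\ref{secn:multi}, $d\in\GGG(f)$ is a fixed Ahlfors $p$-regular metric with measure $\mu$, and $q\ge p$. Balls, diameters and meshes refer to $d$, while roundness refers to $d_0$. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $n$. The norm $|\cdot|$ on $\R^m$ is the $\ell^1$ norm, $e_1,\ldots,e_m$ is the standard basis, and $\|A\|=\max_j|Ae_j|$ is the associated operator norm.

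\section{Diameters of preimages}\label{secn:diam}

\begin{lemma}\label{lemma:volume}
For each $U\in\UUU_0$,
\[ \sum_{\wtU}(\diam\wtU)^p\lesssim1, \]
where $\wtU$ runs over the components of $f^{-n}(U)$.
\end{lemma}

\begin{proof}
Fix $x\in U$, and put $K=\rho(\Round(U,x))$ and $H=\max\{1,\eta(K)\}$. In each component $\wtU$ choose a point $\tx$ with $f^n(\tx)=x$. Let $y\in\wtU$ and $z\notin\wtU$. By [Backward roundness] and (\ref{eqn:round}) we have $d_0(\tx,y)\le Kd_0(\tx,z)$, and so $d(\tx,y)\le Hd(\tx,z)$. Therefore $\diam\wtU\le2Hd(\tx,z)$ for all $z\notin\wtU$; that is,
\[ B\big(\tx,\tfrac{1}{2H}\diam\wtU\big)\subset\wtU. \]
Regularity gives $(\diam\wtU)^p\lesssim\mu(\wtU)$. The components are disjoint and $\mu(S^2)<\infty$, so the lemma follows.
\end{proof}

The set $P_f$ contains the critical values of every iterate, and $f(P_f)\subset P_f$. Hence
\begin{equation}\label{eqn:cover}
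f^n:S^2-f^{-n}(P_f)\longrightarrow S^2-P_f
\end{equation}
is a finite covering map whose domain lies in $S^2-P_f$. So if $\gamma$ is a curve, every component $\delta$ of $f^{-n}(\gamma)$ is again a curve. We write $\deg\delta$ for the degree of $f^n:\delta\to\gamma$.

\begin{prop}\label{prop:curves}
For each curve $\gamma$,
\[ \sum_\delta(\deg\delta)^{1-q}(\diam\delta)^q\lesssim(\mesh\UUU_n)^{q-p}, \]
where $\delta$ runs over all components of $f^{-n}(\gamma)$.
\end{prop}

\begin{proof}
Cut $\gamma$ into $N\ge2$ closed arcs $I_1,\ldots,I_N$, so small that each $I_s$ lies in some $U_s\in\UUU_0$. Call a component of $f^{-n}(I_s)$ a {\em lift} of $I_s$. It is an arc which $f^n$ maps homeomorphically onto $I_s$.

A component $\delta$ of $f^{-n}(\gamma)$ is a closed chain of $N\deg\delta$ lifts $J$. By the triangle inequality and H\"older's inequality,
\[ (\diam\delta)^q\le\Big(\sum_{J\subset\delta}\diam J\Big)^q\le(N\deg\delta)^{q-1}\sum_{J\subset\delta}(\diam J)^q. \]
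Divide by $(\deg\delta)^{q-1}$ and sum over $\delta$. Each lift of $I_s$ lies in a component $\wtU$ of $f^{-n}(U_s)$. By [Degree], a given $\wtU$ contains at most $D$ lifts of $I_s$, since these are disjoint and each maps onto $I_s$. Thus
\[ \sum_\delta(\deg\delta)^{1-q}(\diam\delta)^q\le N^{q-1}D\sum_{s=1}^N\ \sum_{\wtU}(\diam\wtU)^q, \]
the inner sum being over the components of $f^{-n}(U_s)$. Since $(\diam\wtU)^q\le(\mesh\UUU_n)^{q-p}(\diam\wtU)^p$, Lemma \ref{lemma:volume} finishes the proof.
\end{proof}

\section{Multicurves and conformal dimension}\label{secn:multi}

Fix a multicurve $\Gamma=\{\gamma_1,\ldots,\gamma_m\}$, and let $[\Gamma]$ be the family of curves homotopic to one of its elements. For a curve $\gamma$, set
\[ w_n(\gamma)=\sum_{\delta\in[\Gamma]}(\deg\delta)^{1-q}, \]
where $\delta$ runs over those components of $f^{-n}(\gamma)$ that belong to $[\Gamma]$. The next lemma collects two standard topological facts (compare \cite{DH,HP08}).

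\begin{lemma}\label{lemma:topology}
\leavevmode
\begin{enumerate}
\item There is $c>0$ such that $\diam\delta\ge c$ for all $\delta\in[\Gamma]$.
\item For all $j$ and all $n\ge0$, we have $|f_{\Gamma,q}^{\,n}e_j|\le w_n(\gamma_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It is enough to treat one $\gamma_i$. Choose distinct points $a,a'\in P_f$ on one side of $\gamma_i$ and distinct points $b,b'\in P_f$ on the other. Cover $S^2$ by open disks, each containing at most one of these four points, and let $c$ be a Lebesgue number of this covering. Suppose $\delta\sim\gamma_i$ and $\diam\delta<c$. Then $\delta$ lies in one of the disks, and after relabelling we may assume that this disk omits $a$ and $b$. So $\delta$, and hence $\gamma_i$, is contractible in $S^2-\{a,b\}$. This is impossible, because $\gamma_i$ separates $a$ from $b$.

(2) A homotopy between two curves lifts through the covering (\ref{eqn:cover}). The lifted homotopies stay in $S^2-P_f$, and they match the components of the two preimages bijectively, preserving degrees. Hence $w_n(\gamma)$ depends only on the homotopy class of $\gamma$.

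Write $A=f_{\Gamma,q}$. For $n=0$ both sides of the inequality equal $1$. Assume it holds for $n$ and all $j$. Since degrees multiply under composition,
\[ w_{n+1}(\gamma_j)=\sum_\alpha\deg(f:\alpha\to\gamma_j)^{1-q}\,w_n(\alpha), \]
where $\alpha$ runs over all components of $f^{-1}(\gamma_j)$. Discard the terms with $\alpha\notin[\Gamma]$, and group the others by homotopy class. This gives
\[ w_{n+1}(\gamma_j)\ge\sum_iA_{ij}\,w_n(\gamma_i)\ge\sum_iA_{ij}\,|A^ne_i|\ge|A^{n+1}e_j|. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
By Lemma \ref{lemma:topology} and Proposition \ref{prop:curves}, for each $j$,
\[ |f_{\Gamma,q}^{\,n}e_j|\le w_n(\gamma_j)\le c^{-q}\sum_\delta(\deg\delta)^{1-q}(\diam\delta)^q\lesssim(\mesh\UUU_n)^{q-p}, \]
where $\delta$ runs over the components of $f^{-n}(\gamma_j)$. If $q>p$, the right-hand side tends to zero by [Expansion]. Then $f_{\Gamma,q}^{\,n}\to0$, so $\lambda(f_{\Gamma,q})<1$.
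\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d\in\GGG(f)$ have dimension $p$, and let $\Gamma$ be a multicurve. Either $Q(\Gamma)=0$ or $\lambda(f_{\Gamma,Q(\Gamma)})=1$. In both cases $Q(\Gamma)\le p$, in the second by Theorem \ref{thm:decay}. Now take the supremum over $\Gamma$ and the infimum over $d$.
\end{proof}

\noindent{\bf Remark.}
Ahlfors regularity served only to bound the sum of the $p$-th powers of the radii of disjoint balls, in Lemma \ref{lemma:volume}. Such a bound holds in any metric whose upper box dimension is less than $p$. Indeed, for some $s<p$ at most a constant times $2^{ks}$ of the balls have radius in $(2^{-k-1},2^{-k}]$, and $\sum_{k\ge0}2^{k(s-p)}$ converges. The same proof therefore shows that every metric quasisymmetric to $d_0$, regular or not, has upper box dimension at least $Q(f)$.

\appendix
\section{The critical exponent of a multicurve}\label{secn:appendix}

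That $Q(\Gamma)$ is well defined follows from \cite[Lemma A.2]{HP08}. So as not to depend on that lemma, we derive this from Theorem \ref{thm:decay}, whose statement and proof do not involve $Q(\Gamma)$. The convexity argument is Kingman's \cite{King}.

\begin{lemma}
If $f$ is topologically cxc and $\Gamma$ contains an irreducible multicurve, then $\lambda(f_{\Gamma,q})=1$ for exactly one $q\ge1$.
\end{lemma}

\begin{proof}
Put $\lambda(q)=\lambda(f_{\Gamma,q})$, a continuous function of $q$. The matrix $f_{\Gamma,1}$ has non-negative integer entries, and by hypothesis one of its positive powers has a non-zero diagonal entry. Hence $\lambda(1)\ge1$. By Theorem \ref{thm:decay}, $\lambda(q)<1$ for all large $q$. So a solution exists.

The sum $s_n(q)$ of the entries of $f_{\Gamma,q}^{\,n}$ is a finite sum of functions $k^{1-q}$, with $k$ a positive integer. By H\"older's inequality $\log s_n$ is convex. Therefore $s_n^{1/n}$ is convex, and so is $\lambda=\lim_ns_n^{1/n}$. If $\lambda(q_1)=\lambda(q_2)=1$ with $q_1<q_2$, convexity would give $\lambda(q)\ge1$ for all $q\ge q_2$, a contradiction.
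\end{proof}

\end{document}
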